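\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{facts}[thm]{Facts}
\newtheorem*{introA}{Corollary~\ref{koszul}}
\newtheorem*{introB}{Theorem~\ref{main}}
\newtheorem*{introC}{Theorem~\ref{serre}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notdisc}[thm]{Notation and Discussion}
\newtheorem{examp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\link}{link}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\height}{ht}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
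\newcommand{\ua}{\underline{a}}
\newcommand{\ux}{\underline{x}}
\newcommand{\uz}{\underline{z}}
\newcommand{\Zo}{\underline{0}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Cv}{\check{C}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\Serre}[1]{$(\mathrm{S}_{#1})$}

\begin{document}

\title{Short Proofs in Mixed Characteristic Stanley-Reisner Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13F55, 13D45, 13H10.}
\keywords{Cellular sheaf cohomology, depth, Koszul homology, local cohomology,
Serre conditions, $t$-Stanley-Reisner ring.}

\begin{abstract}
We give short proofs of the three main results of Hochster and Strahan on
$t$-Stanley-Reisner rings: the formula for Tor and Ext, the cellular formula for
local cohomology, and the criterion for Serre conditions. The local cohomology
formula is reduced to a calculation in degree zero. The other two results come
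from specializing one free resolution in two ways, which also gives the depth
at every prime ideal.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Reisner \cite{Rei76} and Hochster \cite{Hoc77}, homological
questions about square-free monomial ideals have been answered in terms of the
cohomology of simplicial complexes; see \cite{BH98} and \cite{MS05}. Strahan
\cite{Str23} carried combinatorial constructions of this kind into mixed
characteristic by treating a uniformizer as one more variable. Hochster and
Strahan \cite{HS26} recently extended three classical theorems to the resulting
rings. We reprove all three in full generality, without using any result of
\cite{HS26}.

Fix a discrete valuation ring $V$ with uniformizer $t$, residue field $K$, and
fraction field $L$. Let $\Delta$ be a simplicial complex on
$W=\{v_0,\ldots,v_n\}$, and let $S=V[\ux]=V[x_1,\ldots,x_n]$. Put $y_0=t$ and
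$y_i=x_i$ for $i\geq1$, and write $y^F=\prod_{v_i\in F}y_i$ for $F\subseteq W$.
The \emph{$t$-Stanley-Reisner ring} of $\Delta$ is
\[
 R=V\overline{[\Delta]}=S/I,\qquad I=(y^N: N\subseteq W,\ N\notin\Delta).
\]
It is $\Z^n$-graded, with $V$ in degree $\Zo$. We set $\m=(t,\ux)R$.

After fixing terminology in \S\ref{sec-bg}, we treat Koszul homology in
\S\ref{sec-koszul}, local cohomology in \S\ref{sec-lc}, and Serre conditions in
\S\ref{sec-serre}. The results are the following, which are Corollary~3.9,
Theorem~4.21, and Theorem~5.18 of \cite{HS26}.

\begin{introA}
Let $T_i=\Tor_i^{V[x_0,\ux]}(V,V[\Delta])$ and
$T^j=\Ext^j_{V[x_0,\ux]}(V,V[\Delta])$, where $V[\Delta]$ is the ordinary
Stanley-Reisner ring. As $K$-vector spaces,
\[
 \Tor_i^S(K,R)\cong T_i/tT_i\oplus\Ann_{T_{i-1}}t,\qquad
 \Ext^j_S(K,R)\cong T^j/tT^j\oplus\Ann_{T^{j+1}}t.
\]
Their dimensions are determined by the modules $\tH^q(\Delta-U;V)$ for
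$U\subseteq W$.
\end{introA}

\begin{introB}
For $G\subseteq W\sm\{v_0\}$, let $\sF_G$ be the cellular sheaf on
$\link_\Delta G$ with values $L$, $V$, and $K$ given in
Definition~\ref{sheaf}. If $\ua\in\Z^n$ and $G=\{v_i:a_i<0\}$, then
\[
 [H^i_\m(R)]_{\ua}\cong
 \begin{cases}
  \tH^{i-|G|-1}(\link_\Delta G;\sF_G)&\text{if no entry of $\ua$ is positive},\\
  0&\text{otherwise}.
 \end{cases}
\]
Hence $H^i_\m(R)=0$ if and only if $\tH^{i-|G|-1}(\link_\Delta G;\sF_G)=0$ for
all $G\in\Delta-v_0$.
\end{introB}

\begin{introC}
Let $\dim\Delta=d$ and $k\geq2$. Then $R$ satisfies \Serre{k} if and only if
$\Delta$ is pure and every face $F$, possibly empty, has these properties:
\begin{enumerate}
\item[(1)] if $v_0\notin F$, then $\tH^j(\link_\Delta F;K)=0$ for
$j<\min\{k-1,\,d-\dim F-1\}$;
\item[(2)] if $v_0\in F$, then
\begin{enumerate}
\item[(i)] $\tH^j(\link_\Delta F;L)=0$ for $j<\min\{k-1,\,d-\dim F-1\}$, and
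\item[(ii)] $\tH^j(\link_\Delta F;K)=0$ for $j<\min\{k-2,\,d-\dim F-1\}$.
\end{enumerate}
\end{enumerate}
\end{introC}

Following \cite{HS26}, we illustrate each result with the real projective
plane.

The proof of the local cohomology formula in \cite[\S4.2]{HS26} computes the
\v Cech complex in every multidegree and identifies it with a cellular complex
on a link inside a star. To obtain the vanishing, it separates the cochains into
three complexes according to their coefficients, compares these with absolute
and relative cochains of cones, and applies two long exact sequences. We also
start from the \v Cech complex, but prove the vanishing first, without computing
any coefficient module: the map $R\to R[1/x_h]$ is bijective in positive degree
in $x_h$. Every remaining term is either zero or a translate of a term of degree
$\Zo$, so this is the only degree that must be computed.

The proof of the Serre criterion in \cite[\S5]{HS26} uses a theorem comparing
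depth at a prime with depth at its graded part, a three-case calculation at
graded primes by means of the flat depth formula, and the equidimensionality of
catenary \Serre{2} local rings. We need none of these. Instead, we show that
the Betti numbers of $R$ at \emph{any} prime are those of a Stanley-Reisner ring
over the residue field of that prime (Proposition~\ref{betti}). This gives one
formula for the depth at all primes (Proposition~\ref{depth}), from which
conditions (1), (2)(i), and (2)(ii) can be read off. The formula for Tor and Ext,
whose original proof is already short, is a by-product.

Several ideas are borrowed. The use of the \v Cech complex is Hochster's; see
\cite[\S5.3]{BH98}, and see \cite{Tak04} and \cite[\S3]{Mil08} for arbitrary
monomial ideals over a field. Our vanishing argument is an algebraic form of the
classical cone argument, and it rests on the property that defines Yanagawa's
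square-free modules \cite{Yan00}. For such modules over an arbitrary coefficient
ring, Sancho de Salas and Torres Sancho \cite[Thm.~2.6]{ST24} compute local
cohomology with support in $(\ux)$ by duality in derived categories.
Specialization of free resolutions goes back to Eagon and Northcott \cite{EN67}
and, for monomials in a regular sequence, to Taylor \cite{Tay66}. The use of the
nonzerodivisor $x_0-t$ is taken from \cite{HS26}, where the depth at graded
primes is also found. Over a field, the criterion for \Serre{k} is Terai's
\cite{Ter07}.

\section{Background}\label{sec-bg}

\subsection{Simplicial complexes and cellular sheaves}

A \emph{simplicial complex} on a finite set is a family of subsets, called
\emph{faces}, that is closed under taking subsets. Singletons need not be faces.
We put $\dim F=|F|-1$. Maximal faces are \emph{facets}, and a complex is
\emph{pure} if its facets all have the same dimension. We write
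\[
 \link_\Delta G=\{E\subseteq W\sm G:E\cup G\in\Delta\},\qquad
 \Delta-U=\{F\in\Delta:F\cap U=\varnothing\}.
\]
If $G\notin\Delta$, the link has no faces and all its cohomology is zero. When
we speak of the dimension of a complex, we assume that it has at least the face
$\varnothing$.

A \emph{cellular sheaf} $\sF$ on a complex $\Lambda$ is a covariant functor from
the faces of $\Lambda$, ordered by inclusion, to modules. Its reduced cohomology
$\tH^\bullet(\Lambda;\sF)$ is the cohomology of the complex with
$\bigoplus_{\dim E=q}\sF(E)$ in degree $q\geq-1$. The differential is formed
from the maps $\sF(E)\to\sF(E\cup\{v\})$, with signs
$(-1)^{|\{w\in E\,:\,w<v\}|}$ for a chosen order on the vertices. A different
order gives an isomorphic complex: multiply $\sF(E)$ by the sign of the
permutation that reorders $E$. Constant sheaves give reduced simplicial
cohomology.

\begin{defn}[\cite{HS26}]\label{sheaf}
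For $G\subseteq W\sm\{v_0\}$ and $E\in\Lambda=\link_\Delta G$, put
\[
 \sF_G(E)=
 \begin{cases}
  L&\text{if }v_0\in E,\\
  V&\text{if }v_0\notin E\text{ and }E\cup G\cup\{v_0\}\in\Delta,\\
  K&\text{if }E\cup G\cup\{v_0\}\notin\Delta.
 \end{cases}
\]
The second case says that $E\in\link_\Lambda\{v_0\}$, and the third that $E$ is
outside the closed star of $v_0$ in $\Lambda$. The maps of $\sF_G$ are the
identities, $V\hookrightarrow L$, and $V\twoheadrightarrow K$. Each of them is
the only $V$-algebra map from its source to its target.
\end{defn}

\subsection{Stanley-Reisner rings and prime ideals}

For a ring $A$ and a complex $\Gamma$ on a subset $U$ of $W$, the
\emph{Stanley-Reisner ring} $A[\Gamma]$ is the quotient of $A[x_i:v_i\in U]$ by
the monomials $\prod_{v_i\in N}x_i$ for the non-faces $N\subseteq U$. Here $x_0$
is an indeterminate. The monomials supported on faces form a basis of
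$A[\Gamma]$ over $A$.

\begin{notdisc}\label{primes}
For $F\subseteq W$, let $P_F=(y_i:v_i\notin F)S$. The quotient $S/P_F$ is a
polynomial ring over $V$ or $K$, and the generators of $P_F$ form a regular
sequence. So $P_F$ is a prime of height $n+1-|F|$. For a prime $Q$ of $S$, let
$\kappa_Q$ be the residue field of $S_Q$, and let $F_Q=\{v_i:y_i\notin Q\}$.
Since $y^N\notin Q$ exactly when $N\subseteq F_Q$, we have
\[
 I\subseteq Q\iff F_Q\in\Delta,\qquad\qquad
 P_F\subseteq Q\iff F_Q\subseteq F.
\]
In particular, $I\subseteq P_F$ if and only if $F\in\Delta$. Heights are always
taken in $S$.
\end{notdisc}

We use the following textbook results; see \cite[\S\S1.3, 1.6, 2.1, 3.5]{BH98}.

\begin{facts}\label{standard}
Let $B$ be a Noetherian ring, and let $f_1,\ldots,f_r\in B$ generate the
ideal $\n$.
\begin{enumerate}
\item[(a)] The \v Cech complex
$0\to B\to\bigoplus_i B_{f_i}\to\cdots\to B_{f_1\cdots f_r}\to0$ has cohomology
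$H^\bullet_\n(B)$. If $\n$ is maximal, then $\depth B_\n$ is the least $i$ with
$H^i_\n(B)\neq0$.
\item[(b)] If $f_1,\ldots,f_r$ is a regular sequence, its Koszul complex is a
self-dual free resolution of $B/\n$. Hence
$\Ext^j_B(B/\n,M)\cong\Tor^B_{r-j}(B/\n,M)$ for every $B$-module $M$.
\item[(c)] Suppose that $B$ is regular local with residue field $\kappa$. Then
$\dim B/P=\dim B-\height P$ for every prime $P$. For every finitely generated
$M\neq0$, we have the Auslander-Buchsbaum formula
\[
 \dim B-\depth M=\max\{i:\Tor_i^B(\kappa,M)\neq0\}.
\]
\end{enumerate}
\end{facts}

\section{Koszul homology and Betti numbers}\label{sec-koszul}

We begin by comparing each localization of $R$ with a Stanley-Reisner ring over
a field. This section needs only the prime $(t,\ux)$; the general case is used
in \S\ref{sec-serre}.

\begin{prop}\label{betti}
Let $Q\supseteq I$ be a prime of $S$, and put $\kappa=\kappa_Q$ and $G=F_Q$.
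Regard $\Gamma=\link_\Delta G$ as a complex on $W\sm G$, with variables
$\uz=(x_i:v_i\notin G)$. Then for all $i$,
\[
 \Tor_i^{S_Q}(\kappa,R_Q)\cong\Tor_i^{\kappa[\uz]}(\kappa,\kappa[\Gamma]).
\]
\end{prop}

\begin{proof}
Let $\cP$ be a free resolution of $V[\Gamma]$ over $V[\uz]$. Since $V[\Gamma]$ is
$V$-free, $\cP\otimes_V\kappa$ is a free resolution of $\kappa[\Gamma]$ over
$\kappa[\uz]$.

Next map $V[\uz]$ to $S_Q$ by $x_i\mapsto y_i$. Since $y^G$ is a unit in $S_Q$,
the ideal $IS_Q$ is generated by the $y^N$ with $N\subseteq W\sm G$ and
$N\cup G\notin\Delta$. Thus $R_Q=V[\Gamma]\otimes_{V[\uz]}S_Q$. If $v_0\in G$,
then $S_Q$ is a localized polynomial ring over $V[\uz]$, hence flat over it. If
$v_0\notin G$, the same holds over $V[\uz]/(x_0-t)$. In that case $x_0-t$ is a
nonzerodivisor on the $V$-free rings $V[\uz]$ and $V[\Gamma]$, because it
multiplies the lowest degree component of an element by $-t$, so
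$\cP/(x_0-t)\cP$ is still a resolution. In both cases,
$\cP\otimes_{V[\uz]}S_Q$ is a free resolution of $R_Q$.

The composites $V[\uz]\to\kappa[\uz]\to\kappa$ and $V[\uz]\to S_Q\to\kappa$ are
equal, since both are $V$-algebra maps that kill $\uz$. Both Tor modules are
therefore $H_i(\cP\otimes_{V[\uz]}\kappa)$.
\end{proof}

\begin{cor}\label{koszul}
Let $T_i=\Tor_i^{V[x_0,\ux]}(V,V[\Delta])$ and
$T^j=\Ext^j_{V[x_0,\ux]}(V,V[\Delta])$. As $K$-vector spaces,
\[
 \Tor_i^S(K,R)\cong T_i/tT_i\oplus\Ann_{T_{i-1}}t,\qquad
 \Ext^j_S(K,R)\cong T^j/tT^j\oplus\Ann_{T^{j+1}}t.
\]
Their dimensions are determined by the modules $\tH^q(\Delta-U;V)$ for
$U\subseteq W$.
\end{cor}

\begin{proof}
If $\Delta$ has no faces, all terms vanish. Otherwise, take $Q=(t,\ux)$ in
Proposition~\ref{betti} to get
\[
 \Tor_i^S(K,R)\cong\Tor_i^{K[x_0,\ux]}(K,K[\Delta])=H_i(\mathcal K\otimes_VK),
\]
where $\mathcal K$ is the Koszul complex of $x_0,\ux$ on $V[\Delta]$. This is a
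complex of free $V$-modules with homology $T_\bullet$, so the universal
coefficient theorem gives the first formula. Facts~\ref{standard}(b), with
$r=n+1$ on both sides, turns it into the second. Finally, Hochster's formula
over a field (\cite{Hoc77}, \cite[Cor.~5.12]{MS05}) states that
$\Tor_i^{K[x_0,\ux]}(K,K[\Delta])\cong
\bigoplus_{U\subseteq W}\tH^{n-i-|U|}(\Delta-U;K)$. These summands are determined
by cohomology over $V$, again by universal coefficients.
\end{proof}

\begin{examp}\label{RP2}
Let $\Delta=\Pi$ be the six-vertex triangulation of the real projective plane.
The Betti numbers of $R$ are the familiar ones of $K[\Pi]$, namely $1,10,15,7,1$
if $K$ has characteristic $2$, and $1,10,15,6$ otherwise. This agrees with the
calculation in \cite[\S3.3]{HS26}.
\end{examp}

\section{Local cohomology}\label{sec-lc}

This section is independent of \S\ref{sec-koszul}. For $F\subseteq W$, write
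$R_F=R[1/y^F]$. The \v Cech complex $\Cv$ of $R$ on $y_0,\ldots,y_n$ has terms
$\Cv^i=\bigoplus_{|F|=i}R_F$. Its differential is formed from the localization
maps, with the same sign rule as for cellular sheaves. By
Facts~\ref{standard}(a), we have $[H^i_\m(R)]_{\ua}=H^i([\Cv]_{\ua})$.

\subsection{Degrees with a positive entry}

\begin{prop}\label{positive}
If $a_h>0$ for some $h$, then $[\Cv]_{\ua}$ is exact.
\end{prop}

\begin{proof}
No generator $y^N$ of $I$ is divisible by $x_h^2$. Hence $R=A[x_h]/(x_hJ)$, where
$A$ is a quotient of $V[x_i:1\leq i\leq n,\ i\neq h]$ and $J$ is an ideal of $A$.
That is,
\[
 R=A\oplus\bigoplus_{m>0}(A/J)x_h^m,\qquad\qquad
 R[1/x_h]=\bigoplus_{m\in\Z}(A/J)x_h^m.
\]
So $R\to R[1/x_h]$ is bijective in each positive degree in $x_h$, and it remains
so when an element of $A$ is inverted. Thus
$[R_F]_{\ua}\to[R_{F\cup\{v_h\}}]_{\ua}$ is bijective whenever $v_h\notin F$.
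Up to a shift, $[\Cv]_{\ua}$ is the mapping cone of the map of complexes formed
by these bijections, and the cone of an isomorphism is exact.
\end{proof}

\subsection{The cellular formula}

\begin{lemma}\label{zero}
If $F\notin\Delta$, then $R_F=0$. If $F\in\Delta$, then as a $V$-algebra
\[
 [R_F]_{\Zo}=
 \begin{cases}
  L&\text{if }v_0\in F,\\
  V&\text{if }v_0\notin F\text{ and }F\cup\{v_0\}\in\Delta,\\
  K&\text{if }F\cup\{v_0\}\notin\Delta.
 \end{cases}
\]
\end{lemma}

\begin{proof}
If $F\notin\Delta$, then $y^F=0$ in $R$. Let $F\in\Delta$. The degree $\Zo$ part
of $S[1/y^F]$ is $L$ if $v_0\in F$, and is $V$ otherwise. A generator $y^N$ of $I$
has a nonzero multiple of degree $\Zo$ only if each $x_i$ dividing it has been
inverted, that is, only if $N\subseteq F\cup\{v_0\}$. If $F\cup\{v_0\}$ is a
face, there is no such generator. If it is not, there is at least one. Every
such $N$ then contains $v_0$, because $F$ is a face, so $y^N$ is $t$ times a
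unit, and the quotient in degree $\Zo$ is $V/tV$.
\end{proof}

\begin{thm}\label{main}
If $\ua\in\Z^n$ and $G=\{v_i:a_i<0\}$, then as $V$-modules
\[
 [H^i_\m(R)]_{\ua}\cong
 \begin{cases}
  \tH^{i-|G|-1}(\link_\Delta G;\sF_G)&\text{if no entry of $\ua$ is positive},\\
  0&\text{otherwise}.
 \end{cases}
\]
Hence $H^i_\m(R)=0$ if and only if $\tH^{i-|G|-1}(\link_\Delta G;\sF_G)=0$ for
all $G\in\Delta-v_0$.
\end{thm}

\begin{proof}
By Proposition~\ref{positive}, we may assume that no entry of $\ua$ is positive.
Negative exponents occur only on inverted variables, so $[R_F]_{\ua}=0$ unless
$G\subseteq F\in\Delta$, that is, unless $F=E\cup G$ with $E\in\link_\Delta G$.
For these $F$ the monomial $\ux^{\ua}$ is a unit of $R_F$, and Lemma~\ref{zero}
gives
\[
 [R_F]_{\ua}=[R_F]_{\Zo}\,\ux^{\ua}=\sF_G(E)\,\ux^{\ua}.
\]
The localization maps fix $\ux^{\ua}$ and are $V$-algebra maps in degree $\Zo$,
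so they are the maps of $\sF_G$. The signs also agree if we order the vertices
with those of $G$ last. Thus $[\Cv]_{\ua}$ is the cochain complex of $\sF_G$,
with \v Cech degree $i=|F|$ corresponding to $\dim E=i-|G|-1$. The last assertion
follows because every $G\in\Delta-v_0$ arises from a vector $\ua$ with entries
in $\{0,-1\}$.
\end{proof}

\begin{rmk}
Nothing about valuations was used. With local cohomology defined by the \v Cech
complex, the theorem and its proof hold for any commutative ring $V$ and any
$t\in V$, with $L=V[1/t]$, $K=V/tV$, and the natural maps.
\end{rmk}

The classical depth formula is a special case. The depth of a Stanley-Reisner
ring over a field is taken at the ideal generated by the variables.

\begin{cor}[Hochster]\label{field}
If $\kappa$ is a field and $\Gamma$ is a complex with at least one face, then
\[
 \depth\kappa[\Gamma]=
 \min\{|E|+j+1:E\in\Gamma,\ \tH^j(\link_\Gamma E;\kappa)\neq0\}.
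\]
\end{cor}

\begin{proof}
Label the ground set of $\Gamma$ as $v_1,\ldots,v_n$, and take $\Delta=\Gamma$ and
$V=\kappa[[t]]$. Since $\{v_0\}$ is not a face, $R=\kappa[\Gamma]$ and each
$\sF_G$ is the constant sheaf $\kappa$. Apply Theorem~\ref{main} and
Facts~\ref{standard}(a).
\end{proof}

\begin{examp}
Let $\Delta=\Pi$ as in Example~\ref{RP2}, and let $G$ be an edge in the link of
$v_0$. The faces containing $G$ are $G$ itself, $G\cup\{v_0\}$, and one other
triangle. If $\ua$ is nonpositive with support $G$, then $[\Cv]_{\ua}$ is
$V\to L\oplus K$, in degrees $2$ and $3$. This map is injective, and its cokernel
is $[H^3_\m(R)]_{\ua}\cong L/tV$.
\end{examp}

\section{Serre conditions}\label{sec-serre}

By definition, $R$ satisfies \Serre{k} if $\depth R_Q\geq\min\{k,\dim R_Q\}$ for
every prime $Q\supseteq I$ of $S$. We compute both sides.

\subsection{Depth at an arbitrary prime}

When $P_F\subseteq Q$, put
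\[
 c(F,Q)=\dim (S/P_F)_Q=\height Q-(n+1)+|F|.
\]
The second equality comes from \ref{primes} and Facts~\ref{standard}(c).

\begin{prop}\label{depth}
Let $Q\supseteq I$ be a prime of $S$. With $F$ ranging over the faces of $\Delta$
such that $P_F\subseteq Q$,
\[
 \dim R_Q=\max_F c(F,Q),\qquad
 \depth R_Q=\min_{F,\,j}\{c(F,Q)+j+1:\tH^j(\link_\Delta F;\kappa_Q)\neq0\}.
\]
\end{prop}

\begin{proof}
By \ref{primes}, every prime $Q'\supseteq I$ satisfies
$Q'\supseteq P_{F_{Q'}}\supseteq I$. So the minimal primes of $I$ are among the
$P_F$ with $F\in\Delta$, and this gives the dimension.

Let $\kappa$, $G$, $\Gamma$, and $\uz$ be as in Proposition~\ref{betti}. That
proposition and the Auslander-Buchsbaum formula, over $S_Q$ and over
$\kappa[\uz]_{(\uz)}$, give
\[
 \height Q-\depth R_Q=(n+1-|G|)-\depth\kappa[\Gamma].
\]
Hence $\depth R_Q=c(G,Q)+\depth\kappa[\Gamma]$. The faces with $P_F\subseteq Q$
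are the sets $F=E\cup G$ with $E\in\Gamma$, and for these
$c(F,Q)=c(G,Q)+|E|$ and $\link_\Delta F=\link_\Gamma E$. Now substitute
Corollary~\ref{field}.
\end{proof}

\subsection{The \texorpdfstring{$t$}{t}-Terai criterion}

Purity will come from the following standard observation.

\begin{lemma}\label{pure}
If $\link_\Delta F$ is connected for every $F\in\Delta$ with
$\dim\link_\Delta F\geq1$, then $\Delta$ is pure.
\end{lemma}

\begin{proof}
Use induction on $\dim\Delta$, the case $\dim\Delta\leq0$ being clear. Links of
vertices inherit the hypothesis, so they are pure. Thus all facets through a
given vertex have the same dimension. This dimension is the same at both ends of
an edge, and $\Delta=\link_\Delta\varnothing$ is connected.
\end{proof}

\begin{thm}\label{serre}
Let $\dim\Delta=d$ and $k\geq2$. Then $R$ satisfies \Serre{k} if and only if
$\Delta$ is pure and every face $F$, possibly empty, has these properties:
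\begin{enumerate}
\item[(1)] if $v_0\notin F$, then $\tH^j(\link_\Delta F;K)=0$ for
$j<\min\{k-1,\,d-\dim F-1\}$;
\item[(2)] if $v_0\in F$, then
\begin{enumerate}
\item[(i)] $\tH^j(\link_\Delta F;L)=0$ for $j<\min\{k-1,\,d-\dim F-1\}$, and
\item[(ii)] $\tH^j(\link_\Delta F;K)=0$ for $j<\min\{k-2,\,d-\dim F-1\}$.
\end{enumerate}
\end{enumerate}
For pure $\Delta$, the number $d-\dim F-1$ equals $\dim\link_\Delta F$.
\end{thm}

\begin{proof}
If $\Delta$ is not pure, Lemma~\ref{pure} gives a face $F$ whose link contains an
edge and has $\tH^0\neq0$ over every field. At $Q=P_F$, Proposition~\ref{depth}
gives $\dim R_Q\geq2$ and $\depth R_Q\leq1$, so \Serre{k} fails.

Now let $\Delta$ be pure. Every face lies in a facet of dimension $d$, so
$\dim R_Q=c(F,Q)+d-\dim F$ whenever $F\in\Delta$ and $P_F\subseteq Q$. By
Proposition~\ref{depth}, the condition \Serre{k} therefore says exactly that, for
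every face $F$ and every prime $Q\supseteq P_F$,
\[
 \tH^j(\link_\Delta F;\kappa_Q)=0\quad\text{for}\quad
 j<\min\{k-1-c(F,Q),\ d-\dim F-1\}.
\]
The field $\kappa_Q$ extends $K$ if $t\in Q$ and extends $L$ otherwise, and field
extension does not affect vanishing. So for each $F$ and each of the two fields,
only the smallest $Q$ matters. If $v_0\notin F$, then $t\in P_F$, so only $K$
occurs; the prime $Q=P_F$ has $c=0$ and gives (1). If $v_0\in F$, the smallest
prime for $L$ is $P_F$, with $c=0$, and the smallest for $K$ is
$P_F+tS=P_{F\sm\{v_0\}}$, with $c=1$. These give (2)(i) and (2)(ii).
\end{proof}

\begin{examp}
Place $\Pi$ on the vertices $v_1,\ldots,v_6$, and let $\Delta$ be the cone over
$\Pi$ with apex $v_0$. Every link is a cone or a sphere except
$\link_\Delta\{v_0\}=\Pi$. The only cohomology of $\Pi$ below its dimension is
$\tH^1$, in characteristic $2$. If $V=\Z_{(2)}$, then (2)(i) always holds and
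(2)(ii) holds exactly for $k\leq3$, so $R$ satisfies \Serre{3} but not \Serre{4}.
If $V=\mathbb F_2[[t]]$, then (2)(i) already fails for $k=3$. By
Proposition~\ref{betti}, the two rings nevertheless have the same Betti numbers
at $(t,\ux)$. They differ at the prime $(\ux)$.
\end{examp}

\end{document}
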